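\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\gldim}{\operatorname{gl.dim}}
\newcommand{\tip}{\operatorname{tip}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title{Algebras and varieties via the bar resolution}
\author{Claude}
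\date{Autonomous unpublished manuscript}

\begin{abstract}
Green, Hille and Schroll showed that the quotients of a path algebra with a given associated monomial algebra form an affine variety, and that the monomial algebra controls their homological properties. In this paper we give a short proof of their theorem. The main step is one unitriangular change of variables in the bar resolution, which makes it unnecessary to consider overlaps of relations or to compute any syzygies. The proof also removes the admissibility hypothesis from the statements on global dimension, the Cartan determinant and quasi-heredity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Replacing relations by their leading terms is a basic method in both commutative and non-commutative algebra. For a quotient $\Lambda=KQ/I$ of a path algebra it produces an algebra whose relations are paths, the \emph{associated monomial algebra} of $\Lambda$. Many questions are easier for this algebra, and there is a large literature on carrying the answers back to $\Lambda$: see for example \cite{An,AG,CS} for projective resolutions, \cite{Li} for global dimension, \cite{P,GM} for Koszul properties and \cite{GSch} for quasi-heredity.

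Green, Hille and Schroll \cite{GHS} consider all algebras with a fixed associated monomial algebra $A$ at once. They parametrise them by a set $\cV$ of coefficient vectors, which is an affine algebraic variety when there are finitely many coefficients, and whose origin is $A$.

In this paper we give a short proof of their construction and of their main result, \cite[Theorems 1.1 and 4.6]{GHS}. We summarise the latter here. The precise statement is Theorem~\ref{thm-main}.

\begin{theorem}\label{thm-intro}
Let $\Lambda=KQ/I$ be an algebra in $\cV$.
\begin{enumerate}
\item The dimensions of $\Lambda$ and $A$ agree.
\item The matrix $(\dim v\Lambda w)_{v,w\in Q_0}$, which is the Cartan matrix of $\Lambda$ when $I$ is admissible, agrees with that of $A$.
\item $\gldim\Lambda\le\gldim A$.
\item The Cartan determinant of $\Lambda$ is $1$ whenever $A$ has finite dimension and finite global dimension.
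\item If $\Lambda$ is graded by path length, it inherits the Koszul property and the $N$-Koszul property from $A$.
\item If $\Lambda$ is graded by positive weights on the arrows, its Hilbert series is that of $A$.
\item Quasi-heredity passes from $A$ to $\Lambda$.
\end{enumerate}
\end{theorem}

The proof in \cite{GHS} draws on the diamond lemma \cite{Be}, the resolutions of \cite{AG,GS}, their minimality for monomial algebras \cite{GHZ}, a theorem of Wilson \cite{W}, and the main theorem of \cite{GSch}. We assume none of these results. Besides textbook facts, we use only the bar resolution and two elementary statements on idempotent ideals from \cite{DR}. Parts (3), (4) and (7) are proved in \cite{GHS} for admissible $I$, and (5) for orders that respect length. We do not need these restrictions.

The general idea is to order the generators $[p_1|\cdots|p_k]$ of the bar resolution by the path $p_1\cdots p_k$, ignoring the coefficients on either side. The leading part of the differential is then the differential which computes $\Tor$ over $A$. We choose any complement to its cycles, one path at a time, and divide the bar resolution by the subcomplex this complement generates. The quotient is a resolution over $\Lambda$ whose generators are the $\Tor$ groups of $A$. At no point do we need to know what these groups are.

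Resolutions of this size are known \cite{An,AG,CS}. The closest earlier constructions collapse the bar resolution along a matching. This method is due to Brown \cite{Br}, was developed as algebraic Morse theory in \cite{Sk,JW,Ko}, and is carried out for quivers in \cite{CLZ}. To obtain (3) and (5) in that way, one constructs a matching, checks the Morse condition, applies the Morse reduction theorem, identifies the unmatched cells with Anick's chains, and shows that the resolution so obtained for $A$ is minimal. With an arbitrary complement in place of the matching, all that is left of these steps is the inversion of a unitriangular map. We give up the explicit generators and differentials, which the theorem does not require.

Several of the ideas we use come from earlier work. Filtering the bar complex by words goes back to Priddy \cite{P}. Splitting off an exact subcomplex by a change of basis is Kozlov's approach to Morse theory \cite{Ko}, and our cancellation can also be viewed as an instance of homological perturbation, as used in \cite{La,DK}. Li \cite{Li} obtains the inequality (3) without admissibility, by developing a theory of modules filtered by ordered monoids. The first half of our proof of (4) is Wilson's argument \cite{W}. Our proof of (7) follows the induction of Green and Schroll \cite{GSch}, but reads off a basis of the heredity ideal directly. This replaces both their description of quasi-hereditary monomial algebras and their computation of a Gr\"obner basis for the quotient.

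\section{Gr\"obner bases and the associated monomial algebra}

In this section we set up the small amount of Gr\"obner basis theory that we need. A general reference is \cite{G}.

Throughout, $K$ is a field, $Q$ is a finite quiver, and $\cB$ is the set of paths of $Q$, including the vertices. Paths are composed from left to right, and modules are right modules. Two paths are \emph{parallel} if they have the same origin and the same terminus. We write $E$ for the semisimple subalgebra of $KQ$ spanned by the vertices, and $\otimes$ for $\otimes_E$. An ideal $I$ is \emph{admissible} if $J^m\subseteq I\subseteq J^2$ for some $m$, where $J$ is generated by the arrows.

\begin{definition}
A well-order $\succ$ on $\cB$ is \emph{admissible} if
\begin{enumerate}
\item[(O1)] $p\succ q$ implies $apb\succ aqb$ for all paths $a,b$ such that both products are nonzero, and
\item[(O2)] $p\succ q$ whenever $q$ is a proper subpath of $p$.
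\end{enumerate}
The \emph{tip} of a nonzero $x\in KQ$ is the largest path occurring in $x$. For an ideal $I$, let $\tip(I)$ be the set of tips of its nonzero elements. The \emph{associated monomial algebra} of $KQ/I$ is $KQ/\langle\tip(I)\rangle$.
\end{definition}

Fix an admissible order and a set $\cT$ of paths of length at least two, none of which is a subpath of another. The set $\cT$ may be infinite. Put
\[
A=KQ/\langle\cT\rangle,\qquad
\Alg_\cT=\{KQ/I\mid \langle\tip(I)\rangle=\langle\cT\rangle\}.
\]
Let $\cN$ be the set of paths with no subpath in $\cT$. It contains the vertices and arrows, it is closed under taking subpaths, and it is a basis of $A$. For a path $p$, put
\[
\cN(p)=\{n\in\cN\mid n\text{ is parallel to }p\text{ and }p\succ n\}.
\]
The following standard description of $\Alg_\cT$ is the only one we shall use.

\begin{lemma}\label{lem-basis}
An algebra $\Lambda=KQ/I$ lies in $\Alg_\cT$ if and only if
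\begin{enumerate}
\item[(a)] the paths in $\cN$ are linearly independent in $\Lambda$, and
\item[(b)] every path $p\notin\cN$ is equal in $\Lambda$ to a linear combination of paths in $\cN(p)$.
\end{enumerate}
In this case $\cN$ is a basis of $\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $\langle\tip(I)\rangle=\langle\cT\rangle$. Then no element of $I$ has its tip in $\cN$, which gives (a). A path $p\notin\cN$ has the form $a\tip(x)b$ with $x\in I$ and $a,b\in\cB$. By (O1), the relation $axb=0$ expresses $p$ in terms of smaller parallel paths. Induction on $p$ gives (b).

Conversely, (b) shows that every path outside $\cN$ lies in $\tip(I)$. If some $x\in I$ had its tip $n$ in $\cN$, then applying (b) to the other paths in $x$ would leave the coefficient of $n$ unchanged and contradict (a). Hence $\tip(I)=\cB\setminus\cN$, and this set generates $\langle\cT\rangle$.
\end{proof}

\section{The varieties}

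In this section we construct the variety and prove the main theorem, using three propositions from Sections~\ref{sec-fd} and~\ref{sec-res}.

Let $D=\{(t,n)\mid t\in\cT,\ n\in\cN(t)\}$. We consider families of scalars $\bc=(c_{t,n})$ indexed by $D$ which have finitely many nonzero entries for each $t$. For such a family, put
\[
g_t=t-\sum_{n\in\cN(t)}c_{t,n}n,\qquad I_\bc=\langle g_t\mid t\in\cT\rangle.
\]

\begin{definition}
Let $\cV_\cT$ be the set of all $\bc$ such that $KQ/I_\bc\in\Alg_\cT$.
\end{definition}

Since $\tip(g_t)=t$, this condition says that the $g_t$ form a Gr\"obner basis of $I_\bc$, necessarily the reduced one. Thus $\cV_\cT$ is the set defined in \cite{GHS}. As there, varieties need not be irreducible.

\begin{theorem}\label{thm-var}
The map $\bc\mapsto KQ/I_\bc$ is a bijection from $\cV_\cT$ to $\Alg_\cT$ which sends $0$ to $A$. If $D$ is finite, then $\cV_\cT$ is an affine algebraic variety in $K^D$.
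\end{theorem}

\begin{proof}
For each path $p\notin\cN$, choose one factorisation $p=atb$ with $t\in\cT$. For any $\bc$, define a linear map $\rho_\bc\colon KQ\to\Span_K\cN$ by recursion along $\succ$:
\[
\rho_\bc(p)=p\quad\text{if }p\in\cN,\qquad
\rho_\bc(p)=\sum_{n\in\cN(t)}c_{t,n}\,\rho_\bc(anb)\quad\text{otherwise}.
\]
By induction, $p-\rho_\bc(p)\in I_\bc$ for all $p$, and $\rho_\bc(p)\in\Span_K\cN(p)$ for $p\notin\cN$. So $KQ/I_\bc$ always satisfies condition (b) of Lemma~\ref{lem-basis}. Moreover $\rho_\bc(I_\bc)=I_\bc\cap\Span_K\cN$, so it satisfies (a) if and only if
\[
\rho_\bc(ag_tb)=0\qquad\text{for all }t\in\cT\text{ and }a,b\in\cB.
\]
If $D$ is finite, the recursion shows that the coefficients of each $\rho_\bc(p)$ are polynomials in $\bc$. The displayed conditions are therefore polynomial equations for $\cV_\cT$.

Now let $KQ/I\in\Alg_\cT$. By Lemma~\ref{lem-basis} there is exactly one $\bc$ with $I_\bc\subseteq I$. Since $\cN$ spans $KQ/I_\bc$ and is linearly independent in $KQ/I$, we have $I_\bc=I$. This proves that the map is bijective.
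\end{proof}

Before stating the main theorem precisely, we recall two definitions. If $\Lambda$ is finite dimensional, with simple modules $S_1,\dots,S_r$ and projective covers $P_1,\dots,P_r$, its \emph{Cartan matrix} $C_\Lambda$ is the matrix of composition multiplicities $[P_i:S_j]$. For $N\ge2$, put $\nu(2j)=jN$ and $\nu(2j+1)=jN+1$. An algebra $\Lambda=KQ/I$ graded by path length is \emph{$N$-Koszul} if the module $E=\Lambda/\Lambda_{>0}$ has a graded projective resolution whose $k$-th term is generated in degree $\nu(k)$ for all $k$. The case $N=2$ is that of Koszul algebras. Heredity ideals are recalled in Section~\ref{sec-qh}.

\begin{theorem}\label{thm-main}
Let $\Lambda=KQ/I\in\Alg_\cT$.
\begin{enumerate}
\item The set $\cN$ is a basis of $\Lambda$, so $\dim\Lambda=\dim A$.
\item We have $\dim v\Lambda w=\dim vAw$ for all vertices $v,w$. If $I$ is admissible, then $C_\Lambda=C_A$.
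\item We have $\gldim\Lambda\le\gldim A$.
\item If $A$ is finite dimensional and $\gldim A<\infty$, then $\det C_\Lambda=1$.
\item Let $N\ge2$. If $I$ is homogeneous for path length and $A$ is $N$-Koszul, then $\Lambda$ is $N$-Koszul.
\item Grade $KQ$ by giving the arrows weights in a group $G$. If $I$ is homogeneous, then $\Lambda$ and $A$ are $G$-graded and $\dim\Lambda_g=\dim A_g$ for all $g\in G$. In particular, for positive integer weights their Hilbert series coincide.
\item Let $A$ be finite dimensional. If $e$ is a sum of distinct vertices and $AeA$ is a heredity ideal, then so is $\Lambda e\Lambda$. If $A$ is quasi-hereditary, then so is $\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is contained in Lemma~\ref{lem-basis}. Counting the paths in $\cN$ of a given weight proves (6), and counting those with given endpoints proves the first statement of (2). If $I$ is admissible, then $\cN$ is finite, so $\langle\cT\rangle$ is admissible too. The two Cartan matrices are then $(\dim v\Lambda w)$ and $(\dim vAw)$, which completes (2).

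Let $H_k=\Tor_k^A(E,E)$, an $E$-bimodule graded by path length. By Proposition~\ref{prop-res}, every $\Lambda$-module $M$ has a projective resolution
\begin{equation}\label{eq-res}
\cdots\to M\otimes H_1\otimes\Lambda\to M\otimes H_0\otimes\Lambda\to M\to0,
\end{equation}
which is graded if $\Lambda$ is graded by length and $M$ is a graded module. Since $H_k=0$ for $k>\gldim A$, part (3) follows. The same holds for left modules, by passing to the opposite quiver. If $A$ is $N$-Koszul, then $H_k$ is concentrated in degree $\nu(k)$, and taking $M=E$ proves (5).

Parts (4) and (7) are Propositions~\ref{prop-det} and~\ref{prop-qh}.
\end{proof}

We close the section with an example showing that the equality $C_\Lambda=C_A$ does require the admissibility hypothesis made in \cite[Theorem 4.6]{GHS}.

\begin{example}
Let $Q$ have two vertices and arrows $a\colon v\to w$ and $b\colon w\to v$, and let $\cT=\{ab\}$. Then $\cN=\{v,w,a,b,ba\}$ and $C_A=\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$. The algebra $\Lambda=KQ/\langle ab-v\rangle$ is spanned by $\cN$. In terms of matrix units, it maps onto $M_2(K)\times K$ by
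\[
v\mapsto(e_{11},0),\quad w\mapsto(e_{22},1),\quad a\mapsto(e_{12},0),\quad b\mapsto(e_{21},0).
\]
Comparing dimensions shows that this is an isomorphism and that $\Lambda\in\Alg_\cT$. Thus $C_\Lambda$ is the identity matrix, which differs from $C_A$ but has the same determinant.
\end{example}

\section{Finite dimensional algebras}\label{sec-fd}

In this section we prove parts (4) and (7) of Theorem~\ref{thm-main}. We assume that $\cN$ is finite, and we fix $\Lambda=KQ/I\in\Alg_\cT$.

\subsection{The Cartan determinant}

\begin{proposition}\label{prop-det}
If $\gldim A<\infty$, then $\det C_\Lambda=1$.
\end{proposition}

\begin{proof}
The spaces $H_k$ are finite dimensional and almost all zero. For a finite dimensional graded $E$-bimodule $Y$, let $h(Y)$ be the matrix with entries $\sum_j\dim(vY_jw)z^j$. Take graded Euler characteristics of the resolutions \eqref{eq-res} of the $A$-modules $vE$. Row by row, this gives the identity
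\[
\Big(\sum_k(-1)^kh(H_k)\Big)\,h(A)=1
\]
of matrices over $\mathbb Z[z]$. So $\det h(A)$ is a unit of $\mathbb Z[z]$, and setting $z=0$ shows that it is $1$. Setting $z=1$, we find that $C=(\dim vAw)=(\dim v\Lambda w)$ has determinant $1$. If $I$ is admissible, then $C=C_\Lambda$ and we are done.

In general, write $v\Lambda\cong\bigoplus_{i=1}^rP_i^{u_{vi}}$ and put $U=(u_{vi})$. Let $\Delta$ be the diagonal matrix with entries $\dim\End(S_j)$. Since $S_jw\cong\Hom(w\Lambda,S_j)$ has dimension $u_{wj}\dim\End(S_j)$, we have
\[
C=U\,C_\Lambda\,\Delta\,U^{\mathsf T}.
\]
As $C$ is invertible, $r\ge|Q_0|$. On the other hand, \eqref{eq-res} gives each $S_j$ a finite resolution by finite direct sums of modules $v\Lambda$. So the classes of the $v\Lambda$ generate the Grothendieck group $\mathbb Z^r$ of finite dimensional modules, and $r\le|Q_0|$. Hence $U$ is square and
\[
1=(\det U)^2\cdot\det\Delta\cdot\det C_\Lambda.
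\]
All three factors are integers and the first two are non-negative. Therefore $\det C_\Lambda=1$.
\end{proof}

\subsection{Heredity ideals}\label{sec-qh}

An ideal $\mathfrak a$ of a finite dimensional algebra $R$ is a \emph{heredity ideal} if $\mathfrak a^2=\mathfrak a$, $\mathfrak a(\rad R)\mathfrak a=0$, and $\mathfrak a$ is a projective module. The algebra is \emph{quasi-hereditary} if it has a \emph{heredity chain}, that is, ideals $0=\mathfrak a_0\subset\dots\subset\mathfrak a_m=R$ such that each $\mathfrak a_i/\mathfrak a_{i-1}$ is a heredity ideal of $R/\mathfrak a_{i-1}$.

We use two general facts \cite[Statements 6 and 7]{DR}. Every idempotent ideal of $R$ is of the form $ReR$ for an idempotent $e$. Such an ideal is a heredity ideal if and only if $e(\rad R)e=0$ and the multiplication map
\[
\mu_R\colon Re\otimes_{eRe}eR\to ReR
\]
is injective.

\begin{proposition}\label{prop-qh}
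If $e$ is a sum of distinct vertices and $AeA$ is a heredity ideal, then so is $\Lambda e\Lambda$. If $A$ is quasi-hereditary, then so is $\Lambda$.
\end{proposition}

\begin{proof}
Since $e(\rad A)e=0$, no path of positive length in $\cN$ has both endpoints in $e$. Hence $eAe=eE=e\Lambda e$. This algebra is semisimple, so $e(\rad\Lambda)e=\rad(e\Lambda e)=0$.

The domains of $\mu_A$ and $\mu_\Lambda$ now have the same basis. It consists of the tensors $p\otimes q$ with $p,q\in\cN$, where $p$ ends and $q$ starts at the same vertex of $e$. Injectivity of $\mu_A$ says that the paths $pq$ lie in $\cN$ and are pairwise distinct. They are therefore linearly independent in $\Lambda$ as well. So $\mu_\Lambda$ is injective, and $\Lambda e\Lambda$ is a heredity ideal. As $\cN$ is closed under taking subpaths, we have also shown that
\begin{equation}\label{eq-ideal}
\text{the paths in $\cN$ which visit a vertex of $e$ form a basis of $\Lambda e\Lambda$.}
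\end{equation}

We prove the second statement by induction on $|Q_0|$, the empty quiver being trivial. The first nonzero ideal in a heredity chain of $A$ is $AeA$ for some idempotent $e$. Since $A/\rad A=E$ and idempotents congruent modulo the radical are conjugate, we may take $e$ to be a sum of distinct vertices. Let $Q'$ be the full subquiver on the remaining vertices, with the restricted order on paths, and let $\cT'$ consist of the paths in $\cT$ which lie in $Q'$. Then $A/AeA=KQ'/\langle\cT'\rangle$ is quasi-hereditary.

The algebra $\Lambda/\Lambda e\Lambda$ is a quotient of $KQ'$. By \eqref{eq-ideal}, it has as a basis the paths of $Q'$ with no subpath in $\cT'$. It inherits condition (b) of Lemma~\ref{lem-basis} from $\Lambda$, by deleting the terms which visit $e$. So it lies in $\Alg_{\cT'}$, and it has a heredity chain by induction. The preimages of the ideals in this chain, preceded by $0$, form a heredity chain of $\Lambda$.
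\end{proof}

\section{Appendix: A quotient of the bar resolution}\label{sec-res}

In this appendix we construct the resolution \eqref{eq-res}. Of the preceding results we use only Lemma~\ref{lem-basis}. Fix $\Lambda\in\Alg_\cT$ and a $\Lambda$-module $M$. For an $E$-bimodule $Y$, put
\[
F(Y)=M\otimes Y\otimes\Lambda.
\]
Since $E$ is semisimple, $F(Y)$ is a direct sum of modules $v\Lambda$, and so it is projective.

For $k\ge1$, let $X_k$ be the $E$-bimodule with basis the symbols $[p_1|\cdots|p_k]$, where the $p_i\in\cN$ have positive length and $p_1\cdots p_k\ne0$ in $KQ$. We call $p_1\cdots p_k$ the \emph{underlying path} of the symbol. Let $X_0=E$, each vertex being its own underlying path. Write $X_k(p)$ for the span of the basis elements of $X_k$ with underlying path $p$.

By Lemma~\ref{lem-basis}, $X_k=(\Lambda/E)^{\otimes k}$. The normalised bar resolution of $M$ relative to $E$ (see for example \cite{Ci}) therefore has terms $F(X_k)$. Its differential is
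\begin{align*}
d\big(m[p_1|\cdots|p_k]\lambda\big)={}&mp_1[p_2|\cdots|p_k]\lambda
+\sum_{i=1}^{k-1}(-1)^i\,m[p_1|\cdots|\overline{p_ip_{i+1}}|\cdots|p_k]\lambda\\
&+(-1)^k\,m[p_1|\cdots|p_{k-1}]p_k\lambda.
\end{align*}
Here tensor signs are omitted, an overline denotes the class in $\Lambda/E$, and an empty bracket stands for $1\in E$. The complex, augmented by $m\otimes\lambda\mapsto m\lambda$, is exact. Indeed, the usual contracting homotopy is given by $m\mapsto m\otimes1$ and
\[
m[p_1|\cdots|p_k]\lambda\mapsto(-1)^{k+1}m[p_1|\cdots|p_k|\overline\lambda]1.
\]

Now take the same resolution for the $A$-module $E$ and apply $-\otimes_AE$. We see that $H_k=\Tor^A_k(E,E)$ is the homology of the complex $(X,\delta)$, where
\[
\delta[p_1|\cdots|p_k]=\sum_{i\,:\,p_ip_{i+1}\in\cN}(-1)^i\,[p_1|\cdots|p_ip_{i+1}|\cdots|p_k]
\]
and $\delta=0$ on $X_0$ and $X_1$. The map $\delta$ preserves underlying paths. We also write $\delta$ for the map $1\otimes\delta\otimes1$ on $F(X_k)$.

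\begin{lemma}\label{lem-lower}
The map $d-\delta$ sends $F(X_k(p))$ into $\bigoplus_{q\prec p}F(X_{k-1}(q))$.
\end{lemma}

\begin{proof}
The underlying paths of the two outer terms of $d$ are proper subpaths of $p$, so they are smaller by (O2). The inner terms with $p_ip_{i+1}\in\cN$ add up to $\delta$. In each remaining term, Lemma~\ref{lem-basis}(b) replaces $p_ip_{i+1}$ by a linear combination of smaller parallel paths in $\cN$. Any vertex among these vanishes in $\Lambda/E$, and the others give smaller underlying paths by (O1).
\end{proof}

\begin{proposition}\label{prop-res}
The module $M$ has a projective resolution with $k$-th term $M\otimes H_k\otimes\Lambda$. If $\Lambda$ is graded by path length and $M$ is a graded module, then this resolution is graded.
\end{proposition}

\begin{proof}
In each space $X_k(p)$, choose a complement $L_k(p)$ to the $\delta$-cycles, and a complement $H_k(p)$ to the boundaries inside the cycles. All basis elements of $X_k(p)$ have the same endpoints, so these subspaces are $E$-subbimodules. Put $L_k=\bigoplus_pL_k(p)$ and identify $H_k$ with $\bigoplus_pH_k(p)$. Then $L_0=0$, the map $\delta$ is injective on $L_{k+1}$, and $X_k=\delta L_{k+1}\oplus H_k\oplus L_k$.

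Consider the two $\Lambda$-linear maps
\begin{gather*}
\varphi,\psi\colon F(L_{k+1})\oplus F(H_k)\oplus F(L_k)\to F(X_k),\\
\varphi(x,y,z)=\delta x+y+z,\qquad \psi(x,y,z)=dx+y+z.
\end{gather*}
The map $\varphi$ is bijective and preserves underlying paths. By Lemma~\ref{lem-lower}, $\psi\varphi^{-1}=1-u$, where $u$ sends each $F(X_k(p))$ into $\bigoplus_{q\prec p}F(X_k(q))$. Since $\succ$ is a well-order, induction on $p$ shows that every element of $F(X_k)$ is killed by some power of $u$. Hence $1-u$ has inverse $1+u+u^2+\cdots$, and $\psi$ is bijective. In other words, $d$ is injective on $F(L_{k+1})$ and
\[
F(X_k)=dF(L_{k+1})\oplus F(H_k)\oplus F(L_k)\qquad\text{for all }k\ge0.
\]
It follows that the submodules $dF(L_{k+1})\oplus F(L_k)$ form an exact subcomplex of $(F(X),d)$. The quotient has the same homology as $(F(X),d)$, namely $M$ in degree zero, and its terms are isomorphic to the $F(H_k)$. This is the required resolution.

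In the graded case, let the degree of $X_k(p)$ be the length of $p$. Then all the maps above have degree zero, so the quotient is a graded resolution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} D. J. Anick, \emph{On the homology of associative algebras}, Trans. Amer. Math. Soc. 296 (1986), 641--659.

\bibitem{AG} D. J. Anick and E. L. Green, \emph{On the homology of quotients of path algebras}, Comm. Algebra 15 (1987), 309--341.

\bibitem{Be} G. M. Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. 29 (1978), 178--218.

\bibitem{Br} K. S. Brown, \emph{The geometry of rewriting systems: a proof of the Anick--Groves--Squier theorem}, in: Algorithms and classification in combinatorial group theory, Springer, 1992, 137--163.

\bibitem{CLZ} J. Chen, Y. Liu and G. Zhou, \emph{Algebraic Morse theory via homological perturbation lemma}, arXiv:2404.10165.

\bibitem{CS} S. Chouhy and A. Solotar, \emph{Projective resolutions of associative algebras and ambiguities}, J. Algebra 432 (2015), 22--61.

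\bibitem{Ci} C. Cibils, \emph{Rigidity of truncated quiver algebras}, Adv. Math. 79 (1990), 18--42.

\bibitem{DR} V. Dlab and C. M. Ringel, \emph{Quasi-hereditary algebras}, Illinois J. Math. 33 (1989), 280--291.

\bibitem{DK} V. Dotsenko and A. Khoroshkin, \emph{Quillen homology for operads via Gr\"obner bases}, Doc. Math. 18 (2013), 707--747.

\bibitem{G} E. L. Green, \emph{Noncommutative Gr\"obner bases, and projective resolutions}, in: Computational methods for representations of groups and algebras, Progr. Math. 173, Birkh\"auser, 1999, 29--60.

\bibitem{GHZ} E. L. Green, D. Happel and D. Zacharia, \emph{Projective resolutions over Artin algebras with zero relations}, Illinois J. Math. 29 (1985), 180--190.

\bibitem{GHS} E. L. Green, L. Hille and S. Schroll, \emph{Algebras and varieties}, arXiv:1707.07877.

\bibitem{GM} E. L. Green and E. N. Marcos, \emph{$d$-Koszul algebras, $2$-$d$ determined algebras and $2$-$d$-Koszul algebras}, arXiv:0812.3408.

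\bibitem{GSch} E. L. Green and S. Schroll, \emph{On quasi-hereditary algebras}, arXiv:1710.06674.

\bibitem{GS} E. L. Green and \O. Solberg, \emph{An algorithmic approach to resolutions}, J. Symbolic Comput. 42 (2007), 1012--1033.

\bibitem{JW} M. J\"ollenbeck and V. Welker, \emph{Resolution of the residue class field via algebraic discrete Morse theory}, arXiv:math/0501179.

\bibitem{Ko} D. N. Kozlov, \emph{Discrete Morse theory for free chain complexes}, arXiv:cs/0504090.

\bibitem{La} L. A. Lambe, \emph{Resolutions which split off of the bar construction}, J. Pure Appl. Algebra 84 (1993), 311--329.

\bibitem{Li} H. Li, \emph{Algebras and their associated monomial algebras}, arXiv:math/0609583.

\bibitem{P} S. B. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. 152 (1970), 39--60.

\bibitem{Sk} E. Sk\"oldberg, \emph{Morse theory from an algebraic viewpoint}, Trans. Amer. Math. Soc. 358 (2006), 115--129.

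\bibitem{W} G. V. Wilson, \emph{The Cartan map on categories of graded modules}, J. Algebra 85 (1983), 390--398.

\end{thebibliography}

\end{document}
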